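\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb,shuffle}

\newcommand{\sh}{\shuffle}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\FO}[1]{\mathrm{FO}[\reach,#1]}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\rew}[2]{\mathrm{rew}_{#1,#2}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Constrained Rewriting of Higher-Order Stack Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Penelle showed that first-order logic with reachability is decidable on the
rewriting graphs of higher-order stack trees. We determine exactly which
constraints on paths can be added to this logic. Given an arbitrary language
$L$, consider the predicate stating that some path from one vertex to another
has its trace in $L$. At every order $n\geq2$, this predicate preserves
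decidability if and only if $L$ is regular and, whenever two words can be
interleaved within some context to form a word of $L$, a bounded number of
switches is enough. Decidability still holds when stacks are replaced by any
structure with a decidable monadic second-order theory. We also give the exact
condition at order $1$, which is strictly weaker, and show that neither
condition can be decided from an automaton for $L$.
\end{abstract}

\section{Introduction}

Pushdown graphs have two well-studied generalisations. Nesting the stacks gives
the pushdown hierarchy, on which monadic second-order logic (MSO) is decidable
\cite{Caucal02,CW03}. Letting the stack branch gives ground tree rewriting
graphs, on which first-order logic with reachability, FO$[\reach]$, is decidable
\cite{DT90}. Penelle \cite{Penelle15} combined the two by rewriting
\emph{stack trees}, whose nodes carry higher-order stacks. He proved that the
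graph of any ground stack tree rewriting system (GSTRS) has a decidable
FO$[\reach]$ theory, by means of a finite-set interpretation \cite{CL07}.

The predicate $\reach$ gives no control over the actions performed along a path.
One would like to use predicates $\xrightarrow{L}$, which require these actions
to form a word of a language $L$. Not every regular language can be allowed,
since a finite automaton can act as a global control state and synchronise two
branches of the tree. A known remedy is to bound the number of changes of global
state \cite{QR05}. It was applied to ground tree rewriting by Lin \cite{Lin12},
and to reachability over (annotated) stack trees by Hague and Penelle
\cite{HP15}.

The closest earlier result concerns PA processes, for which Lugiez and
Schnoebelen \cite{LS05} decide first-order logic with reachability under
\emph{decomposable} constraints. These form a class of regular languages
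studied in \cite{Sch99,CP03}, and provide a sufficient condition for
decidability. Regular constraints on interleavings have also been classified,
partly or fully, according to the complexity of finding an interleaving
\cite{AP18} and to the preservation of context-freeness \cite{BCO26}.

In this work we extend Penelle's theorem to the largest possible class of
constraints. We call a regular language \emph{switch-bounded} if, in order to
interleave two words into it within any context, a bounded number of switches
between the two words is always as good as an arbitrary number. We show that
first-order logic with all switch-bounded constraints is decidable on GSTRS
graphs, and more generally for trees labelled by the elements of any structure
with a decidable MSO theory. Conversely, for each alphabet and each order
$n\geq 2$, there is a single GSTRS on which \emph{every} other language yields
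an undecidable theory. We also solve the problem at order $1$, where strictly
more constraints are admissible. The classification concerns individual
languages, with no closure assumption, and it cannot be made effective:
switch-boundedness of a regular language is undecidable.

Section~\ref{sec:def} fixes notations and quotes two classical theorems.
Section~\ref{sec:trees} presents the rewriting systems, and
Section~\ref{sec:constraints} characterises switch-bounded languages by a
finite algebra. The main theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:persp} discusses further questions, including the extension to
trees labelled by trees proposed in \cite{Penelle15}. The proofs of the
complementary results are in the appendices.

\section{Definitions and notations}\label{sec:def}

\paragraph*{Words.}
All alphabets are finite. Given words $u,v$ and $k\geq1$, we let
\[
u\sh_k v=\{u_1v_1\cdots u_kv_k \mid u=u_1\cdots u_k,\ v=v_1\cdots v_k\},
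\]
where the factors may be empty. The \emph{shuffle} $u\sh v$ is the union of
these sets, and is extended to languages. Two languages \emph{meet} if their
intersection is not empty.

Let $h$ be a morphism from words to a finite monoid $M$. A \emph{cut} of a word
is a position between two consecutive letters. A \emph{split of height $r$}
gives each cut a value in $\{1,\dots,r\}$. Two cuts are \emph{neighbours} if
they have the same value and no cut between them has a greater one. The split is
\emph{Ramseyan} if, for each class of neighbours, all factors delimited by two
distinct cuts of the class have the same image under $h$, and this image is
idempotent. Simon's factorisation theorem \cite{Simon90}, in the form given in
\cite{Col10}, states that every word has a Ramseyan split of height $|M|$.

\paragraph*{Trees.}
A tree labelled by $S$ is a map $t$ to $S$ from a finite non-empty
prefix-closed subset of $\{1,2\}^*$ which contains $\nu1$ whenever it contains
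$\nu2$. The \emph{arity} of a node is its number of children, and the
\emph{height} of $t$ is the greatest length of a node.

\paragraph*{Constraints.}
A \emph{constraint} is a language $L\subseteq A^*$, given together with its
alphabet $A$. In a graph with edge labels in $\Gamma$, the \emph{trace} of a
path is the word obtained from its label by erasing the letters outside $A$. We
write $s\xrightarrow{L}t$ if some path from $s$ to $t$ has its trace in $L$.
The logic $\FO{L_1,\dots,L_m}$ is first-order logic with equality and the
predicates $\xrightarrow{a}$ ($a\in\Gamma$), $\reach$ and $\xrightarrow{L_i}$.

\paragraph*{Iteration.}
Let $\St$ be a relational structure with universe $S$. Its \emph{iteration} has
universe $S^*$, the child relation $\{(w,wd)\}$, the \emph{clone} predicate
$\{wdd\}$ and, for each relation $\theta$ of $\St$, the relation
$\{(wd_1,\dots,wd_k)\mid\theta(d_1,\dots,d_k)\}$. Here $w$ ranges over $S^*$ and
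$d,d_i$ over $S$. By Muchnik's theorem \cite{Wal02}, the MSO theory of the
iteration effectively reduces to that of $\St$.

\section{Higher-Order Stack Trees}\label{sec:trees}

\subsection{Stacks and Storages}

A \emph{storage} is a structure $\St$ with universe $S$ and finitely many binary
relations, including equality.

The main example is the following. A $0$-stack is a letter of an alphabet
$\Sigma$, and an $n$-stack is a non-empty sequence of $(n-1)$-stacks. The
operation $\rew{a}{b}$ replaces the topmost letter, which must be $a$, by $b$.
For $1\leq j\leq n$, the operation $\mathrm{copy}_j$ duplicates the topmost
$(j-1)$-stack, and $\overline{\mathrm{copy}}_j$ is its inverse. The $n$-stacks
with these operations form a storage $\St_n$. It is definable in the iteration
of $\St_{n-1}$, so its MSO theory is decidable.

\subsection{Rewriting}

Three kinds of \emph{basic operations} can be applied at a node $\nu$ of a tree
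labelled by $S$.
\begin{itemize}
\item A relation $\theta$ of $\St$ applies if $\nu$ is a leaf. It replaces its
label $d$ by some $d'$ such that $\theta(d,d')$.
\item For $k\in\{1,2\}$, $\mathrm{fork}_k$ applies if $\nu$ is a leaf. It gives
it $k$ children, with the same label as $\nu$.
\item The operation $\mathrm{join}_k$ is the inverse of $\mathrm{fork}_k$.
\end{itemize}
A \emph{compound operation} is a finite sequence of basic operations, each with
an address in $\{1,2\}^*$, at least one address being $\eps$. To apply it at
$\nu$, one performs them in order, reading the addresses relative to $\nu$.

A \emph{rewriting system} $R$ over $\St$ is a finite set of \emph{rules}, which
are compound operations labelled by letters of an alphabet $\Gamma$. Its graph
$\G_R$ has all trees labelled by $S$ as vertices, with an edge
$s\xrightarrow{a}t$ if a rule labelled by $a$ turns $s$ into $t$. A \emph{GSTRS
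of order $n$} is a system over $\St_{n-1}$. At order $1$, these are the usual
ground tree rewriting systems.

\begin{remark}
In \cite{Penelle15}, compound operations are certain connected DAGs. When such a
DAG is applied, each of its vertices sits at a node of the tree, and each edge
prescribes the relative position of its endpoints. By connectedness there is a
highest node among these, and the addresses relative to it depend only on the
DAG. Our definition therefore covers that of \cite{Penelle15}. Conversely, all
the GSTRS used in our lower bounds are systems in the sense of \cite{Penelle15}.
\end{remark}

\paragraph*{Patterns.}
A \emph{pattern} is a tree domain whose edges carry binary relations that are
first-order definable in $\St$. A tree \emph{matches} it if it has this domain
and each relation holds between the labels of the corresponding parent and
child. Patterns play the role of the reduced operations with tests of
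\cite{Penelle15}.

\begin{lemma}\label{lem:pattern}
Given a compound operation, one can compute patterns $\lambda,\rho$ and a
first-order definable relation $\alpha$ with the following property. Applied at
the root, the operation can turn $\ell$ into $r$ if and only if $\ell$ matches
$\lambda$, $r$ matches $\rho$, and $\alpha(\ell(\eps),r(\eps))$ holds.
\end{lemma}

\begin{proof}
The tree is a single node just after a join at address $\eps$, and just before
any other operation at this address. The sequence thus determines the domain of
the tree at every moment. If these domains are inconsistent, take
$\alpha=\emptyset$.

We claim that a fixed sequence turns $\ell$ into a single node $d$ if and only
if $\ell$ matches some pattern $\lambda$ and $\beta(\ell(\eps),d)$ holds, for
some definable $\beta$. We use induction on the initial domain, and cut the
sequence at the first moment when the root is a leaf. The second part leads from
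a single node to a single node, and defines $\beta$ by existential
quantification over the intermediate labels. The first part, if not empty, ends
with a join at the root. Before this join it acts separately on each immediate
subtree, which it must reduce to the single node $\ell(\eps)$. The induction
hypothesis gives a pair $(\lambda_i,\beta_i)$ for the $i$-th subtree, and we
attach $\lambda_i$ to the root by an edge carrying $\beta_i^{-1}$.

The symmetric claim holds for sequences starting from a single node. Composing
the two relations gives $\alpha$. \qed
\end{proof}

We henceforth write a rule with label $a$ as $(\lambda,\alpha,\rho,a)$.

\section{Path Constraints}\label{sec:constraints}

Throughout this section we fix a constraint $L\subseteq A^*$.

\begin{definition}
The constraint $L$ is \emph{switch-bounded} if it is regular and there is $k$
such that, for all $x,u,v,z\in A^*$,
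\[
x(u\sh v)z\text{ meets }L\quad\Longrightarrow\quad x(u\sh_k v)z\text{ meets }L .
\]
\end{definition}

This condition only involves two threads, whereas a derivation may nest forks
and joins to any depth. The next definition bridges the gap. It records how a
set of traces behaves when $x$ happens before it, $v$ concurrently, and $z$
afterwards.

\begin{definition}
The \emph{type} of a language $K\subseteq A^*$ is
\[
\tau(K)=\{(x,v,z)\mid x(K\sh v)z\text{ meets }L\}.
\]
We write $K\equiv K'$ if $\tau(K)=\tau(K')$, and identify words with singletons.
\end{definition}

\begin{lemma}\label{lem:cong}
The map $\tau$ commutes with arbitrary unions, $K$ meets $L$ if and only if
$(\eps,\eps,\eps)\in\tau(K)$, and $\equiv$ is a congruence for concatenation and
shuffle.
\end{lemma}

\begin{proof}
The first two statements are immediate. The language $(KH)\sh v$ is the union of
the $(K\sh v_1)(H\sh v_2)$ with $v=v_1v_2$. Hence $(x,v,z)\in\tau(KH)$ if and
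only if $(x,v_1,yz)\in\tau(K)$ for some $v=v_1v_2$ and $y\in H\sh v_2$. The case
of $HK$ is symmetric. Finally, $(x,v,z)\in\tau(K\sh H)$ if and only if
$(x,y,z)\in\tau(K)$ for some $y\in H\sh v$. \qed
\end{proof}

The types of languages thus form an algebra $\mathbb T$ with union,
concatenation and shuffle. It is finite if and only if words have finitely many
types.

\begin{proposition}\label{prop:finite}
The constraint $L$ is switch-bounded if and only if $\mathbb T$ is finite. In
this case $\mathbb T$ can be computed from an automaton for $L$.
\end{proposition}

\begin{proof}
Suppose that $L$ is switch-bounded with bound $k$, and let $h$ be its syntactic
morphism. The \emph{profile} of a word $u$ is the set of tuples
$(h(u_1),\dots,h(u_k))$ with $u=u_1\cdots u_k$. It determines $\tau(u)$, so
$\mathbb T$ is finite.

We show that this is effective. For any regular $L$ and any $k$, the words with
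a given profile form a computable regular language. Whether $x(u\sh_kv)z$ meets
$L$ depends only on $h(x)$, $h(z)$ and the profiles of $u$ and $v$. For given
$h(x)$ and $h(z)$, the interleavings which refute the bound $k$, seen as words
over $A\times\{1,2\}$, therefore form a computable regular language. We can thus
test each $k$ until a valid one is found, and then compute a finite set $W$ of
words containing a representative of each profile. Every type is that of a subset
of $W$. By Lemma~\ref{lem:cong}, two types are equal as soon as they agree on
$W^3$. Hence $\equiv$ is decidable on finite languages, which yields the tables
of $\mathbb T$.

Conversely, suppose that $\mathbb T$ is finite. Then $\tau$ is a morphism from
$A^*$ to a finite monoid which recognises $L$, so $L$ is regular. The
\emph{rank} of a word is the least height of a Ramseyan split for $\tau$. Ranks
are bounded, they do not increase when passing to a factor, and the words of
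rank $0$ are those of length at most $1$.

Call a pair $(u,v)$ \emph{$k$-good} if $u\sh v\equiv u\sh_kv$. If $(u',v')$ is
$k'$-good and $(u'',v'')$ is $k''$-good, then
\begin{equation}\label{eq:good}
\tau\big((u'\sh v')(u''\sh v'')\big)\subseteq\tau(u'u''\sh_{k'+k''}v'v'').
\end{equation}
We prove by induction on $r$ that $(u,v)$ is $2\cdot4^r$-good whenever the ranks
of $u$ and $v$ add up to at most $r$. By Lemma~\ref{lem:cong}, this implies that
$L$ is switch-bounded.

If $u$ or $v$ has rank $0$, then $u\sh v=u\sh_2v$. Otherwise let
$k=2\cdot4^{r-1}$. Call a factor of $u$ \emph{light} if its rank is smaller than
that of $u$, and likewise for $v$. By induction and \eqref{eq:good}, a factor of
$u$ and a factor of $v$ form a $jk$-good pair as soon as one of them is a product
of $j$ light factors. Taking optimal splits and cutting at the greatest value
gives products of light factors
\[
u=u_0u_1\cdots u_mu_{m+1},\qquad v=v_0v_1\cdots v_{m'}v_{m'+1},
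\]
where $u_1,\dots,u_m$ have the same idempotent type, and so have
$v_1,\dots,v_{m'}$. If $m\leq1$ or $m'\leq1$, then $(u,v)$ is $3k$-good. Assume
$m,m'\geq2$.

An interleaving of $u$ and $v$ completes one of $u_0u_1$ and $v_0v_1$ before the
other. By symmetry, suppose it is $u_0u_1$. The interleaving then belongs to a
language
\[
K=(u_0u_1\sh v')\,(u_2\cdots u_{m+1}\sh v''),
\]
where $v=v'v''$ and $v'$ is a prefix of $v_0v_1$. By idempotency,
$u_0u_1\equiv u_0\cdots u_{m-1}$ and $u_2\cdots u_{m+1}\equiv u_mu_{m+1}$, so that
\[
K\equiv(u_0\cdots u_{m-1}\sh v')\,(u_mu_{m+1}\sh v'').
\]
Both $v'$ and $u_mu_{m+1}$ are products of two light factors, so the two pairs
on the right are $2k$-good. By \eqref{eq:good},
$\tau(K)\subseteq\tau(u\sh_{4k}v)$. Hence $(u,v)$ is $4k$-good. \qed
\end{proof}

\begin{example}\label{ex:basic}
Finite languages and commutative regular languages are switch-bounded, and the
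class is closed under union and concatenation. It thus contains the languages
$A_0^*a_1A_1^*\cdots a_mA_m^*$, which describe a bounded number of changes of
global state, as well as modulo-counting conditions on each phase.

A language is decomposable \cite{Sch99} if it lies in a finite family
$\mathcal F$ such that, for each $K\in\mathcal F$, the conditions ``$uv\in K$''
and ``$u\sh v$ meets $K$'' are disjunctions of conditions
``$u\in K'$ and $v\in K''$'' with $K',K''\in\mathcal F$. The type of a word then
depends only on the members of $\mathcal F$ containing it, so decomposable
languages are switch-bounded.

The language $(ab)^*$ is not switch-bounded, since it meets $a^i\sh b^j$ exactly
when $i=j$. Its complement $bA^*\cup A^*a\cup A^*aaA^*\cup A^*bbA^*$ is. The
property is therefore not determined by the syntactic monoid.
\end{example}

No decidable description of the class exists, as we prove in
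Appendix~\ref{app:criterion}.

\begin{proposition}\label{prop:criterion}
Deciding whether a given finite automaton accepts a switch-bounded language is
$\Sigma^0_1$-complete.
\end{proposition}

\section{Rewriting Graphs with Path Constraints}\label{sec:main}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $\St$ be a storage with a decidable MSO theory. Given a system $R$
over $\St$, automata for switch-bounded constraints $L_1,\dots,L_m$ and a
sentence of $\FO{L_1,\dots,L_m}$, one can decide whether the sentence holds in
$\G_R$.
\item For every alphabet $A$ and every $n\geq2$, there is a GSTRS $R$ of order
$n$ such that, for every $L\subseteq A^*$ which is not switch-bounded, the
$\FO{L}$ theory of $\G_R$ is undecidable.
\end{enumerate}
In particular, for each $n\geq2$, all GSTRS graphs of order $n$ have a decidable
$\FO{L}$ theory if and only if $L$ is switch-bounded.
\end{theorem}

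Theorem~1 of \cite{Penelle15} is the case $\St=\St_{n-1}$ and $m=0$ of the first
item. Other admissible storages include the trees generated by possibly unsafe
recursion schemes \cite{Ong06}.

\subsection{The Interpretation}\label{sec:upper}

Equip $S\times\{1,2\}$ with the relations of $\St$, read on the first component,
and with a predicate for the second component. The MSO theory of this structure
reduces to that of $\St$. Its iteration $\mathfrak I$ therefore has a decidable
MSO theory.

Following the idea of \cite{Penelle15}, we code a node by its branch: the node
$i_1\cdots i_m$ of $t$ is coded by the word
\[
(t(\eps),1)\,(t(i_1),i_1)\cdots(t(i_1\cdots i_m),i_m),
\]
and $X_t$ is the set of codes of all nodes of $t$. For a non-empty word $w$, let
$\lab(w)\in S$ be its last label. The words $w(d,i)$ are the
\emph{$i$-children} of $w$. Two words are \emph{twins} if they differ at most in
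their last label.

\begin{proposition}\label{prop:interp}
There is an MSO formula $\delta(X)$ defining the sets $X_t$ in $\mathfrak I$.
Given $R$ and a switch-bounded $L$, one can compute an MSO formula $\phi_L$ such
that $\mathfrak I\models\phi_L(X_s,X_t)$ if and only if $s\xrightarrow{L}t$ in
$\G_R$.
\end{proposition}

The predicates $\xrightarrow{a}$ and $\reach$ correspond to the switch-bounded
constraints $\{a\}$ and $\Gamma^*$ over $\Gamma$. Since $t\mapsto X_t$ is
injective, the proposition translates first-order sentences about $\G_R$ into
MSO sentences about $\mathfrak I$, and proves the first item of
Theorem~\ref{thm:main}.

\begin{proof}
The formula $\delta$ states that $X$ consists of non-empty words and is closed
under non-empty prefixes; that it has exactly one word of length $1$, which is a
$1$-child of $\eps$; that each element has at most one $i$-child in $X$ for each
$i$, and has a $1$-child in $X$ if it has a $2$-child in $X$; and that $X$
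contains no infinite branch. By K\"onig's lemma such a set is finite.

The children of any word form a copy of $S\times\{1,2\}$. A definable relation
of $\St$ can thus be tested in $\mathfrak I$ between the labels of two twins.
Using the clone, it can also be tested between the labels of a word and of one
of its children.

\smallskip\noindent\emph{Descriptors.}
Fix $s$ and $t$. A \emph{descriptor} is a subpattern of a pattern of $R$, or one
of two symbols $\mathbf s,\mathbf t$. Given a descriptor $\pi$ and a non-empty
word $w$, we define a set of trees $[\pi]_w$, all with root label $\lab(w)$.
\begin{itemize}
\item If $\pi$ is a pattern, $[\pi]_w$ consists of the trees with this root label
which match $\pi$. Let $k_\pi(w)$ be the arity of the root of $\pi$, and $\pi_i$
its $i$-th subpattern. Let $C^i_\pi(w)$ be the set of $i$-children $y$ of $w$
such that $(\lab(w),\lab(y))$ satisfies the relation on the edge to $\pi_i$.
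\item If $w\in X_s$, then $[\mathbf s]_w$ contains just the subtree of $s$ at
the node coded by $w$. Let $k_{\mathbf s}(w)$ be the arity of this node,
$\mathbf s_i=\mathbf s$, and $C^i_{\mathbf s}(w)$ the set of $i$-children of $w$
in $X_s$. If $w\notin X_s$, then $[\mathbf s]_w$ is empty and
$k_{\mathbf s}(w)$ is undefined. The same goes for $\mathbf t$.
\end{itemize}
In all cases, $[\pi]_w$ consists of the trees whose root has label $\lab(w)$ and
arity $k_\pi(w)$, and whose $i$-th subtree lies in $[\pi_i]_y$ for some
$y\in C^i_\pi(w)$. Both $k_\pi$ and $C^i_\pi$ are definable from $X_s$ and $X_t$.

\smallskip\noindent\emph{Equations.}
For twins $w,w'$, let $T_{\pi,\pi'}(w,w')$ be the set of traces of paths from a
tree of $[\pi]_w$ to a tree of $[\pi']_{w'}$. Let $I_{\pi,\pi'}(w)$ be the set of
traces of those paths from $[\pi]_w$ to $[\pi']_w$ which apply no rule at the
root. Cutting a path at the rules applied at the root gives
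\begin{equation}\label{eq:T}
T_{\pi,\pi'}(w,w')=\bigcup I_{\pi,\lambda_1}(w_0)\,\bar a_1\,
I_{\rho_1,\lambda_2}(w_1)\,\bar a_2\cdots\bar a_m\,I_{\rho_m,\pi'}(w_m).
\end{equation}
The union ranges over $m\geq0$, rules $(\lambda_j,\alpha_j,\rho_j,a_j)$ and twins
$w=w_0,\dots,w_m=w'$ such that $\alpha_j(\lab(w_{j-1}),\lab(w_j))$ holds for all
$j$. Here $\bar a$ is the trace of $a$, and the term for $m=0$ is
$I_{\pi,\pi'}(w)$. The pieces on the right can always be glued together, since by
Lemma~\ref{lem:pattern} the $j$-th rule turns \emph{every} tree of
$[\lambda_j]_{w_{j-1}}$ into \emph{every} tree of $[\rho_j]_{w_j}$.

When no rule is applied at the root, its label and arity do not change and the
immediate subtrees evolve independently. Thus $I_{\pi,\pi'}(w)$ is empty unless
$k_\pi(w)$ and $k_{\pi'}(w)$ are defined and equal to the same $k$, in which case
\begin{equation}\label{eq:I}
I_{\pi,\pi'}(w)=K_1\sh\dots\sh K_k,\qquad
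K_i=\bigcup_{y\in C^i_\pi(w),\ y'\in C^i_{\pi'}(w)}T_{\pi_i,\pi'_i}(y,y').
\end{equation}
The empty shuffle is $\{\eps\}$.

Substituting \eqref{eq:T} into \eqref{eq:I} gives an equation $I=F(I)$, where $F$
is monotone. Hence $F^h(\emptyset)\subseteq I$ for all $h$. By induction on $h$,
the same two decompositions show that $F^h(\emptyset)$ contains the traces in $I$
of all paths whose trees have height less than $h$. It follows that
$I=\bigcup_hF^h(\emptyset)$.

Let $\hat F$ be the operator given by the same equations on functions with values
in $\mathbb T$. By Lemma~\ref{lem:cong}, it is monotone and
$\tau\circ F=\hat F\circ\tau$. So $\tau(I)$ is a fixed point of $\hat F$ and is
equal to $\bigcup_h\hat F^h(\emptyset)$. It is therefore the least fixed point of
$\hat F$.

\smallskip\noindent\emph{The formula.}
By Proposition~\ref{prop:finite}, $\mathbb T$ is finite and computable. A
function $(\pi,\pi',w)\mapsto J_{\pi,\pi'}(w)\in\mathbb T$ is then a finite tuple
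of subsets of $\mathfrak I$. Consider the graph on triples $(w,\pi,\xi)$, with
$\xi\in\mathbb T$, which has an edge
\[
(w,\pi,\xi)\longrightarrow
\big(w',\rho,\ \xi\cdot J_{\pi,\lambda}(w)\cdot\tau(\bar a)\big)
\]
for each rule $(\lambda,\alpha,\rho,a)$ and each twin $w'$ of $w$ with
$\alpha(\lab(w),\lab(w'))$. It is definable from $J$ on finitely many copies of
$\mathfrak I$, so its reachability relation is MSO-definable. With $J$ in place
of $I$, the right-hand side of \eqref{eq:T} is the union of the types
$\xi\cdot J_{\rho,\pi'}(w')$ such that $(w',\rho,\xi)$ is reachable from
$(w,\pi,\tau(\eps))$. A union of types is determined by which of the finitely
many types occur in it. This value is thus definable, and so is that of
\eqref{eq:I}.

Consequently the equation $J=\hat F(J)$ is expressible in MSO, and so is its
least solution. The formula $\phi_L$ states that, for this solution, the value of
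$T_{\mathbf s,\mathbf t}$ at the codes of the two roots contains
$(\eps,\eps,\eps)$. \qed
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

We now prove the second item of Theorem~\ref{thm:main}. Fix a two-counter machine
$\mathcal M$ for which it is undecidable, given $N\geq1$, whether it halts from
the counter values $(N,0)$ \cite{Minsky67}. The system and the sentences built
below depend only on $A$, $n$ and $\mathcal M$.

Let $L\subseteq A^*$ not be switch-bounded. For a word $u$, let $\nm u$ be the
least length of a word equivalent to $u$. By Proposition~\ref{prop:finite}, these
numbers are unbounded. They will serve as counter values. The use of congruence
classes to simulate counters is borrowed from Zetzsche, Kuske and Lohrey
\cite{ZKL17}.

\paragraph*{An alternating program.}
We use programs with finitely many states and finitely many registers holding
words. A non-terminal state performs an assignment $r:=\eps$ or $r:=ar$, a
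non-deterministic choice, or a \emph{branching} into two copies of the current
registers. The terminal states are $\st{ok}$, $\st{tick}$, and the assertions
$[r\equiv r']$ and $[r\not\equiv r']$. A computation is \emph{complete} if it is a
finite tree whose leaves are terminal, and \emph{accepting} if moreover all its
assertions are true. To \emph{spawn} a procedure is to branch, run it in one copy
and go on in the other. To \emph{assert} is to spawn an assertion. To
\emph{guess} a register is to reset it and prepend any number of letters.

The procedure $\mathrm{Less}(p,q)$ resets two registers $y,y'$ and repeats the
following round.
\begin{quote}
Assert $y'\not\equiv q$. Then either stop in state $[y\equiv p]$, or choose
$a\in A$, set $y:=ay$, and branch into one copy for each $b\in A$, in which
$y':=by'$.
\end{quote}
It has an accepting computation if and only if $\nm p<\nm q$. Indeed, both $y$ and
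$y'$ have length $i$ in round $i$, counting from $0$. If $\nm p<\nm q$, it is
enough to spell in $y$ a shortest word equivalent to $p$. Conversely, in an
accepting computation, follow the branch which spells in $y'$ a shortest word
equivalent to $q$. It cannot enter round $\nm q$, so it stops earlier with
$y\equiv p$.

The procedure $\mathrm{Next}(p,q)$ spawns $\mathrm{Less}(p,q)$, guesses $y$,
asserts $y\equiv p$, prepends some letter to $y$ and stops in state
$[y\equiv q]$. It can accept if and only if $\nm p<\nm q$ and $q\equiv ap$ for some
$a\in A$. This implies $\nm q=\nm p+1$.

A counter is represented by a register $c$, and its value is $\nm c$. To increment
it, guess $q$, spawn $\mathrm{Next}(c,q)$, guess $c$ and assert $c\equiv q$. To
decrement it, do the same with $\mathrm{Next}(q,c)$. To test it for zero, reset
$y$ and assert $y\equiv c$.

The main program starts in a state $\st{init}$, to which it never returns, and
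resets all registers. It then increments the first counter any number of times,
spawning one $\st{tick}$ each time. Finally it simulates $\mathcal M$, and enters
$\st{ok}$ if $\mathcal M$ halts.

\begin{lemma}\label{lem:program}
The program has an accepting computation with exactly $N$ ticks if and only if
$\mathcal M$ halts from $(N,0)$.
\end{lemma}

\begin{proof}
An accepting computation simulates $\mathcal M$ correctly by the above.
Conversely, given a halting run, choose a word $w$ such that $|w|=\nm w$ exceeds
all counter values of the run. As $\equiv$ is a congruence, every suffix $w'$ of
$w$ satisfies $|w'|=\nm{w'}$. Represent the value $i$ by the suffix of length $i$.
\qed
\end{proof}

\paragraph*{The system.}
We only use the topmost $1$-stack of each label. It holds a \emph{history}, with a
state on top. The assignments $r:=\eps$ and $r:=ar$ push the symbols $(r,\bot)$
and $(r,a)$ on the history. The value of $r$ is thus read from the top down to the
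first $(r,\bot)$. Pushing $e$ while going from state $p$ to $q$ is the operation
$\rew pe\,\mathrm{copy}_1\,\rew eq$, and popping $e$ uses
$\overline{\mathrm{copy}}_1$ instead. A branching is a $\mathrm{fork}_2$ followed
by a change of state in both children. This turns the program into rules. We
include three registers $X,V,Z$ which the program only resets, and add the
following rules. Unless stated otherwise, labels are outside $A$, and each named
label is used only where indicated.
\begin{enumerate}
\item A rule labelled $\st{start}$ leads from $\st{init}$ to $\st{ok}$. For each
terminal state $f$, a rule labelled $f$ leads from a new state $\st{ask}$ to $f$.
\item A leaf in state $\st{ask}$ can perform any assignment to $X$, $V$ or $Z$ and
remain in this state. For each register $r$, it can move to a state $g_r^1$ by a
rule labelled $\st{go}_r$.
\item A leaf in state $g^1_r$ forks one child in state $\st{read}_X$. In state
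$g^2_r$, it forks two children in states $\st{read}_r$ and $\st{read}_V$. In state
$g^3_r$, it forks one child in state $\st{read}_Z$.
\item A leaf in state $\st{read}_r$ pops its history. Popping $(r,a)$ has label
$a$. Popping $(r,\bot)$ leads to a state $\st{fill}$, in which any history symbols
can be pushed.
\item For $j\leq3$, one rule changes the state of all children of a node from
$\st{fill}$ to $g^j_r$, joins them, and changes $g^j_r$ into $g^{j+1}_r$. A leaf
in state $g^4_r$ has a loop labelled $\st{end}$.
\end{enumerate}
The join in the last item applies exactly when the children have restored the
history of their parent. Hence, if $X,r,V,Z$ hold $x,u,v,z$, the traces of the
paths taking a leaf from $g^1_r$ to $g^4_r$ form the language $x(u\sh v)z$.

\paragraph*{The sentences.}
Let $\mathrm{Dead}(t)$ say that $t$ has no successor. Let $\mathrm{Ticks}_N(t)$ say
that it has exactly $N$ predecessors by $\st{tick}$, that is, exactly $N$ leaves
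in state $\st{tick}$. Suppose that one leaf of a dead tree is put in state
$\st{init}$ or $\st{ask}$. All subsequent steps then take place in the subtree at
this node. Indeed, the other leaves cannot move, and neither they nor this node
are ever in state $\st{fill}$, so no join removes them. Define
\begin{align*}
\mathrm{Emit}_r(t)&=\exists t_1,t_2\ \big(t\xrightarrow{\st{go}_r}t_1\wedge
 t_1\xrightarrow{L}t_2\wedge t_2\xrightarrow{\st{end}}t_2\big),\\
\mathrm{Eq}_{r,r'}(t')&=\forall t''\ \big(t'\reach t''\Rightarrow
 (\mathrm{Emit}_r(t'')\Leftrightarrow\mathrm{Emit}_{r'}(t''))\big).
\end{align*}
Let $t'$ be obtained from a dead tree by putting in state $\st{ask}$ a leaf at
which the program registers $r,r'$ hold $u,u'$. Both sides of the equivalence are
false once this leaf has left $\st{ask}$. Before that, $X,V,Z$ can be given
arbitrary values $x,v,z$, and $\mathrm{Emit}_r$ then says that
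$(x,v,z)\in\tau(u)$. Thus $\mathrm{Eq}_{r,r'}(t')$ holds if and only if
$u\equiv u'$. Finally, for $N\geq1$, consider the sentence
\begin{align*}
\exists t_0,t_1,t\ \Big(&\mathrm{Dead}(t_0)\wedge\mathrm{Ticks}_0(t_0)\wedge
 t_1\xrightarrow{\st{start}}t_0\\
&\wedge t_1\reach t\wedge\mathrm{Dead}(t)\wedge\mathrm{Ticks}_N(t)\\
&\wedge\bigwedge_{r,r'}\forall t'\,\big(t'\xrightarrow{[r\equiv r']}t\Rightarrow
 \mathrm{Eq}_{r,r'}(t')\big)\\
&\wedge\bigwedge_{r,r'}\forall t'\,\big(t'\xrightarrow{[r\not\equiv r']}t
 \Rightarrow\neg\mathrm{Eq}_{r,r'}(t')\big)\Big).
\end{align*}
Every non-terminal state of the program has a move. The first two lines therefore
imply that $t$ is obtained from $t_0$ by replacing one leaf with a complete
computation having $N$ ticks. Since $N\geq1$, this computation does not use the
rule $\st{start}$. The last two lines imply that its assertions are true.
Conversely, an accepting computation with $N$ ticks provides witnesses, with $t_0$
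a single node. By Lemma~\ref{lem:program}, the sentence holds if and only if
$\mathcal M$ halts from $(N,0)$. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{Order 1}

The lower bound uses a stack to pass unbounded information to threads which are
created and later destroyed. This is impossible at order $1$, and only one-sided
contexts then matter. The \emph{left type} and the \emph{right type} of $K$ are
\[
\tau^\ell(K)=\{(v,z)\mid(\eps,v,z)\in\tau(K)\},\qquad
\tau^r(K)=\{(x,v)\mid(x,v,\eps)\in\tau(K)\}.
\]

\begin{theorem}\label{thm:one}
All GSTRS graphs of order $1$ have a decidable $\FO{L}$ theory if and only if
words have finitely many left types and finitely many right types. This condition
is undecidable for regular $L$.
\end{theorem}

The equivalence is proved in Appendix~\ref{app:one}, and the last statement in
Appendix~\ref{app:criterion}. Here each theory is decidable, but we do not claim
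an algorithm which is uniform in the system.

\begin{example}
Let $A=\{a,b,c,d\}$ and $L=c(ab)^*d\cup(A^*\setminus c\{a,b\}^*d)$. The language
$c(a^i\sh b^j)d$ meets $L$ exactly when $i=j$, so $L$ is not switch-bounded. If
$u$ and $v$ are not empty, then $uvz$ and $vuz$ cannot both lie in $c\{a,b\}^*d$,
so $(u\sh v)z$ meets $L$. The left type of a non-empty word $u$ thus depends only
on $u^{-1}L$, and symmetrically for right types. Hence $\FO{L}$ is decidable on
every ground tree rewriting graph, but not on every GSTRS graph of order $2$.
\end{example}

\section{Perspectives}\label{sec:persp}

Penelle \cite{Penelle15} asks whether his theorem extends to trees labelled by
trees, and leaves open how such objects should be rewritten.
Theorem~\ref{thm:main} does not cover this case, as ground tree rewriting graphs
may have an undecidable MSO theory. In Appendix~\ref{app:trees} we show that
reachability becomes undecidable as soon as a rule can combine an outer fork or
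join with the relabelling of one inner leaf. The direct extension of compound
operations therefore fails, and a positive answer would require a more restrictive
notion of rule.

Several questions remain. Our lower bounds use rules which the constraint does not
observe. If all rules are required to be observed, the first item of
Theorem~\ref{thm:main} still applies, but we do not know whether it is optimal. It
would also be interesting to classify constraints on infinite paths, and to find
out whether every switch-bounded language is decomposable.

\appendix

\section{Ground Tree Rewriting}\label{app:one}

We prove the equivalence in Theorem~\ref{thm:one}.

\subsection{Decidability}

Suppose that words, and hence languages, have finitely many left and right types.
Let $\tau^0(K)=\{v\mid K\sh v\text{ meets }L\}$, which is determined by either
one-sided type. All three maps commute with unions. The computations in
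Lemma~\ref{lem:cong} show that all three induce congruences for shuffle. They also
show that, for a fixed language $H$, $\tau^\ell(K)$ determines $\tau^\ell(KH)$ and
$\tau^r(K)$ determines $\tau^r(HK)$. It follows that $\tau^\ell(K)$ and
$\tau^r(K')$ determine $\tau^0(KHK')$.

Fix a system of order $1$, and use the notations of Section~\ref{sec:upper}. For
two patterns, $I_{\pi,\pi'}(w)$ depends only on $\lab(w)$, which now ranges over a
finite set. Group the terms of \eqref{eq:T} by their first and last factors. We
find that, for a pattern $\pi$,
\begin{itemize}
\item $T_{\mathbf s,\pi}(w,w')$ is a finite union of languages
$I_{\mathbf s,\lambda}(w)\,H$,
\item $T_{\pi,\mathbf t}(w,w')$ is a finite union of languages
$H\,I_{\rho,\mathbf t}(w')$,
\item $T_{\mathbf s,\mathbf t}(w,w')$ is a finite union of languages
$I_{\mathbf s,\lambda}(w)\,H\,I_{\rho,\mathbf t}(w')$, together with
$I_{\mathbf s,\mathbf t}(w)$ if $w=w'$.
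\end{itemize}
Each $H$ depends only on the patterns involved and on $\lab(w)$ and $\lab(w')$.
By \eqref{eq:I}, the values $\tau^\ell(I_{\mathbf s,\lambda}(w))$ on $X_s$,
$\tau^r(I_{\rho,\mathbf t}(w))$ on $X_t$ and $\tau^0(I_{\mathbf s,\mathbf t}(w))$
on $X_s\cap X_t$ are then computed from the leaves upwards by finite tables which
do not depend on $s$ and $t$. The values and labels at the roots determine whether
$s\xrightarrow{L}t$. This relation is thus MSO-definable in $\mathfrak I$, and the
theory is decidable.

\subsection{Undecidability}

Reversing all rules and mirroring $L$ exchanges left and right, so we may assume
that words have infinitely many left types. We use them as data values, in the
manner of undecidability proofs for logics on data words \cite{NSV04}.

\paragraph*{A logic on forks.}
Let $f,g$ be binary symbols and $\bot$ a constant. For a term $t$ and constants
$b_i$, write $t\cdot b_1\cdots b_k$ for $f(\cdots f(t,b_1)\cdots,b_k)$. A
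\emph{fork} is a term $g(\bot\cdot U,\bot\cdot V)\cdot Z$, and its \emph{cells} are
the positions of the three sequences $U,V,Z$.

Consider monadic logic over sets of cells, with inclusion, the order of cells,
predicates for $U,V,Z$, and additional atoms $P((X_a)_{a\in A})$. Such an atom
assigns to each cell the first letter $a$ such that $X_a$ contains it, if there is
one. It holds if the words $u,v,z$ then read on $U,V,Z$ satisfy
$(v,z)\in\tau^\ell(u)$.

We build a formula $\varphi(Y)$ which is satisfiable with $|Y|=N$ if and only if
the machine $\mathcal M$ of Section~\ref{sec:lower} halts from $(N,0)$. It guesses
a partition of $U$ into intervals, an instruction for each interval, and letters
for some cells of $U$. Two intervals are \emph{similar} if, for every assignment
of letters to some cells of $V$ and $Z$, $P$ has the same value whether we keep in
$U$ only the letters of the first interval or only those of the second. This is a
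definable equivalence relation. The formula states the following.
\begin{itemize}
\item The instructions are a sequence of increments of the first counter, followed
by a path from the initial to the halting state in the control graph of
$\mathcal M$. The set $Y$ consists of the first cells of the initial increments.
\item Each decrement is similar to exactly one other interval, which is an earlier
increment of the same counter.
\item Each increment preceding a zero test of its counter is similar to a decrement
preceding that test.
\end{itemize}
These conditions imply that the instructions form a halting run. Conversely, a
halting run has such a matching of decrements with increments. It is realised by
writing in the intervals words whose left types are equal exactly for matched
intervals, and taking $V$ and $Z$ long enough to separate these types.

Write $\varphi$ as $Q_2X_2\cdots Q_mX_m\,\psi(X_1,\dots,X_m)$, where $X_1=Y$ and
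$\psi$ is a Boolean combination of $P$-atoms and regular properties.

\paragraph*{The system.}
Cells are labelled by bit strings of length at most $m$. Let $F_j$ be the set of
forks whose strings all have length $j$. Such a fork encodes values for
$X_1,\dots,X_j$. The system has the following rules, whose labels are outside $A$
unless stated otherwise.
\begin{enumerate}
\item The rules $b\to b0$ and $b\to b1$, for $|b|<m$.
\item For each $F_j$, and each regular subset of $F_m$ used in $\psi$, the
transitions of a bottom-up automaton for this set. Its states are private
constants.
\item For each $P$-atom of $\psi$, a private constant $q$ and the rules
$\bot\to q$, $g(q,q)\to q$ and $f(q,b)\to q$ for $|b|=m$. The last rule is labelled
by the letter which the atom assigns to $b$, if any.
\item For a new constant $\dagger$ and every symbol $c$, including $\dagger$, a
rule turning a leaf $c$ into $\dagger$, with a label private to $c$.
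\end{enumerate}
With the last rules, a first-order formula can say that no leaf is labelled
$\dagger$, and that exactly $N$ leaves are labelled by a given $c\neq\dagger$. In
particular it can say that the only leaf is $q$, which means that the tree is
$C[q]$ for a possibly empty chain $C$ of unary nodes. No rule contains a unary
node, so $t\reach C[q]$ if and only if $t=C[t']$ with $t'\reach q$.

Let $F\subseteq F_j$ be a set from the second item. A tree is of the form $C[t']$
with $t'\in F$ if and only if its leaves are $\bot$ or strings of length $j$, and
it reaches a tree whose only leaf is a final state for $F$. Indeed, this automaton
does not read longer strings, other private constants or $\dagger$, so no other
rule can contribute. This property is therefore first-order definable.

Similarly, $t'\in F_m$ satisfies a $P$-atom if and only if $C[t']$ is related by
$\xrightarrow{L}$ to a tree whose only leaf is the corresponding $q$, because the
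traces of such paths form $(u\sh v)z$. Finally, the trees of the form $C'[t'']$
with $t''\in F_{j+1}$ which are reachable from $C[t']$, for $t'\in F_j$, are
exactly those obtained by appending one bit to each cell. Quantifying over them
simulates $Q_{j+1}X_{j+1}$.

For each $N$, we can thus compute a sentence of $\FO{L}$ stating that $\varphi(Y)$
is satisfiable with $|Y|=N$. The theory is undecidable. \qed

\section{Undecidability of the Criteria}\label{app:criterion}

The proof of Proposition~\ref{prop:finite} shows that each bound $k$ can be
tested, so switch-boundedness is in $\Sigma^0_1$. Deciding whether a finite set of
Wang tiles fails to tile $\mathbb N^2$ is $\Sigma^0_1$-complete \cite{Berger66}.
Given such a set, we build a regular language which is switch-bounded if there is
no tiling, and has infinitely many left types otherwise. This proves
Proposition~\ref{prop:criterion} and the last statement of Theorem~\ref{thm:one}.
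As in Berger's proof, the construction enforces a hierarchical structure. Here an
automaton reaches a given level of the hierarchy by comparing two suitably shifted
words.

\subsection{Ruled Sequences}

Let $p\in\{5,7\}$. A bi-infinite sequence $c$ over $\{1,\dots,p-1\}$ is
\emph{ruled} if it is a concatenation of periods $1\,2\cdots(p-1)\,{*}$, where each
star is an arbitrary digit. Periods start exactly at the occurrences of $12$. Let
$c'$ be the subsequence of stars, which keep their positions in $\mathbb Z$. Let
$c^{(i)}$ be the $i$-th iterate of this operation, when it is defined.

Given two sequences $c,e$, let $\Delta(c,e)$ be the word of pairs $(c(n),e(n))$ at
the positions $n$ where $c(n)\neq e(n)$. Suppose that both are ruled. At the
positions where neither has a star, $e-c$ is a constant modulo $p$, which we call
the \emph{offset}. Write $[i,j]$ for the pair $(i,j)$ if $i\neq j$ and for the
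empty word otherwise, and define the \emph{blocks}
\[
B(x,y)=(1,3)(2,4)\cdots(p-3,p-1)\,[p-2,y]\,(p-1,1)\,[x,2].
\]
A block determines $x$ and $y$, and contains $(1,3)$ only as its first letter.

\begin{lemma}\label{lem:offset}
Let $c,e$ be ruled. If the offset is $0$, then $\Delta(c,e)=\Delta(c',e')$. If it
is $2$, then $\Delta(c,e)$ is the concatenation of the blocks $B(x,y)$, where $x$
and $y$ run through $c'$ and $e'$. Otherwise no block occurs in $\Delta(c,e)$.
\end{lemma}

\begin{proof}
The first two cases follow from the definitions. A block has at least three pairs
of difference $2$ modulo $p$, and at most two other pairs. In the third case, pairs
of difference $2$ can only occur at stars, which lie in two residue classes modulo
$p$. Three such pairs therefore span a whole period. This period contributes
$p-2\geq3$ pairs whose difference is the offset. \qed
\end{proof}

Call a position \emph{$p$-low} if a factor $B(x,y)(1,3)$ of $\Delta(c,e)$ starts
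there. Call it \emph{$p$-high} if it carries the last pair of the first block in a
factor $B(1,y)B(2,y')(1,3)$. If $c,c',e$ are ruled and the offset is $2$, these are
the starts of the periods of $c$ and of $c'$ respectively.

\subsection{Encoding Tilings}

Let $D$ be the alphabet whose letters have four tracks: a residue modulo $3$, a
digit for $p=5$, a digit for $p=7$, and a tile. A pair $U,V\in D^{\mathbb Z}$ is
\emph{valid} if it satisfies (a), and satisfies (b) and (c) for every shift of $V$
relative to $U$.
\begin{enumerate}
\item[(a)] In both words, the residue increases by $1$ at each step and both digit
tracks are ruled.
\item[(b)] For each $p$, let $c,e$ be the corresponding tracks of $U,V$. If
$B(x_1,y_1)\cdots B(x_m,y_m)(1,3)$ occurs in $\Delta(c,e)$, then $x_1\cdots x_m$
and $y_1\cdots y_m$ are factors of ruled sequences.
\item[(c)] Let $n$ be $5$-low and $7$-low. If $n'$ is $5$-high and $7$-low, then
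the tile of $U(n')$ fits to the right of that of $U(n)$. If $n'$ is $5$-low and
$7$-high, then it fits above.
\end{enumerate}

\begin{lemma}
There is a valid pair if and only if the tiles can tile $\mathbb N^2$.
\end{lemma}

\begin{proof}
Take a valid pair and fix $p$. Suppose that $c^{(k)}$ and $e^{(k)}$ are ruled for
all $k\leq i$. There is a shift for which their offset is $0$ for $k<i$ and $2$ for
$k=i$, and this only prescribes the shift modulo $p^{i+1}$. For this shift,
Lemma~\ref{lem:offset} and (b) show that all factors of $c^{(i+1)}$ and $e^{(i+1)}$
are factors of ruled sequences. As there are finitely many phases, both are ruled.
By induction, all iterates are ruled.

The starts of the periods of $c^{(i)}$ form a residue class $P^p_i$ modulo
$p^{i+1}$. By the Chinese remainder theorem, we can choose
$n_{i,j}\in P^5_i\cap P^7_j$. By the same theorem, a single shift has the above
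property at level $i$ for $5$ and at level $j$ for $7$. For this shift, (c) applies
to $n_{i,j}$, $n_{i+1,j}$ and $n_{i,j+1}$. The tiles of the letters $U(n_{i,j})$
thus form a tiling.

Conversely, take a tiling, and let $v_p$ denote the $p$-adic valuation. Let the
residue of $U(n)$ be $n\bmod3$. For $n\neq0$, let its digits be
$n/p^{v_p(n)}\bmod p$ and its tile the one at $(v_5(n),v_7(n))$. Complete $U(0)$
arbitrarily, and let $V=U$. All iterates are ruled, and the elements of $P^p_i$
have valuation $i$. For the shift $0$, the words $\Delta$ are empty. For a shift of
valuation $i$, the first non-zero offset is at level $i$. By
Lemma~\ref{lem:offset}, either no block occurs, or (b) holds and the low and high
positions are $P^p_i$ and $P^p_{i+1}$. Hence the pair is valid. \qed
\end{proof}

\subsection{The Language}

Let $A=D_1\uplus D_2$ consist of two copies of $D$. A violation of (a) shows in a
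finite factor of one word. A violation of (b) or (c) shows in two finite factors of
the same length, which we write by alternating their letters as a word of
$(D_1D_2)^*$. Let $F\subseteq D_1^*\cup D_2^*\cup(D_1D_2)^*$ be the set of all
words showing a violation. It is effectively regular, since the factors of ruled
sequences form a regular language and an automaton can read $\Delta$ by skipping
equal digits. Let
\[
L=(D_1D_2)^*\cup A^*FA^*.
\]

Suppose that there is a valid pair. Let $u_i\in D_1^i$ and $v_j\in D_2^j$ be
factors of its two words. No word of $u_i\sh v_j$ has a factor in $F$, so
$u_i\sh v_j$ meets $L$ if and only if $i=j$. The words $u_i$ therefore have
distinct left types.

Suppose that there is no valid pair. By compactness there is $N\geq1$ such that
$u\sh v$ meets $A^*FA^*$ for all $u\in D_1^N$ and $v\in D_2^N$. Consider arbitrary
words $u,v\in A^*$.
\begin{itemize}
\item If one of them is shorter than $N$, then $u\sh v=u\sh_Nv$.
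\item If $u=u'au''$ and $v=v'bv''$ with $a,b$ in the same $D_i$, then one of $ab$
and $ba$ violates the condition on residues. So one of $u'v'abu''v''$ and
$u'v'bau''v''$ lies in $A^*FA^*$. Both belong to $u\sh_3v$.
\item Otherwise one word is over $D_1$, the other is over $D_2$, and both have
length at least $N$. Interleaving their prefixes of length $N$ and appending the
rest, we see that $u\sh_{N+2}v$ meets $A^*FA^*$.
\end{itemize}
A word of $A^*FA^*$ remains in $L$ in any context. Hence $L$ is switch-bounded,
with $k=N+2$. \qed

\section{Trees Labelled by Trees}\label{app:trees}

Consider \emph{outer} trees whose labels are \emph{inner} trees over $\Sigma$. We
only need three kinds of rules, each of which involves one outer leaf and one leaf
of its label:
\begin{enumerate}
\item rewrite a suffix of the inner branch ending at this leaf;
\item apply $\rew pq$ to the inner leaf, then $\mathrm{fork}_1$ to the outer leaf;
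\item remove the outer leaf by $\mathrm{join}_1$, then apply $\rew pq$ to the inner
leaf.
\end{enumerate}

\begin{proposition}
There is a finite set of such rules whose reachability relation is undecidable.
\end{proposition}

\begin{proof}
There are two pushdown automata $P_1,P_2$ over the input alphabet $\{1,2\}$ for
which it is undecidable, given a configuration of each, whether a common word leads
both to fixed final configurations. This is the usual encoding of the computations
of a universal machine as an intersection of two context-free languages. We may
assume that their states are disjoint, and that each reading transition ignores the
stack and enters a state which has no reading transition.

A pair of configurations is stored in an inner tree with two branches, the states
being at the leaves. The $\eps$-transitions become rules of the first kind. A
transition of $P_i$ from $p$ to $q$ becomes a rule of the second kind if it reads
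$i$, and of the third kind if it reads $3-i$. Both automata can then read a letter
together, by a fork immediately followed by a join.

Conversely, consider a derivation between two outer trees reduced to their root.
Each fork at the root, performed by some $P_i$ reading $i$, is matched by the next
join at the root. This join returns to the inner tree saved by the fork, in which
$P_i$ has no reading transition. It is therefore performed by $P_{3-i}$, which also
reads $i$. Whatever happens in between, the net effect is that both automata read
$i$. Such a derivation thus exists if and only if a common word leads from the
first pair of configurations to the second. \qed
\end{proof}

\end{document}
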